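\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\tps}{\widetilde{\psi}}
\newcommand{\tph}{\widetilde{\varphi}}
\newcommand{\tP}{\widetilde{\Phi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Induced surfaces in 4D spaces and their deformations via the DS hierarchy. An elementary proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Konopelchenko and Landolfi that the
Davey-Stewartson hierarchy deforms space-like and time-like surfaces in
$\R^4$, $\R^{3,1}$ and $\R^{2,2}$ and preserves the Willmore functional.
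All signatures and all flows are treated together. The geometry is reduced
to the product rule for determinants, and the dynamics to division with
remainder of ordinary differential operators. A local formula for the
velocity of the surface is also obtained. It shows that flows of every
order take tori to tori.
\end{abstract}

\section{Introduction}

A surface built from solutions of a linear system can be set in motion by
any evolution compatible with that system. Konopelchenko used this idea for
surfaces in $\R^3$ in [1], and it was carried to four dimensions in [2] and
[3]. In [3] Konopelchenko and Landolfi gave five generalized Weierstrass
representations. Their main result, Theorem 7.1, says that the
Davey-Stewartson (DS) hierarchy deforms the surfaces so represented, DSII
acting on the space-like ones and DSI on the time-like ones, and that the
Willmore functional $W=\int\vec H^2\,dS$ is constant along every flow.

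The argument of [3] treats the representations one at a time. It then quotes
three facts from soliton theory: flows of all orders exist, they admit the
required reality conditions, and they conserve the integral of the product
of the two potentials. A complete proof must include these facts.

Later work has gone in two directions. Taimanov [4] proved, by calculation
with the explicit operators, that the second and third flows preserve tori
in $\R^4$ and their Willmore functional. A M\"obius invariant treatment of
these low orders is given in [5]. Flows of arbitrary order have been
constructed with pseudo-differential Lax operators, quaternionic in the work
of McIntosh [6] and scalar in that of Yi and Liao [7].

In this paper we prove the whole theorem, including the three quoted facts,
without Lax operators, dressing, recursion operators or scattering data, and
without writing out any particular flow. The compatibility conditions are
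four divisions with remainder. The remainders give the DS equations, and two
of the quotients give the flux of the Willmore density. The remaining
constraint is linear and triangular. Hence it is solved by successive
integration, and the reality conditions are met by averaging.

Several ingredients are known. The matrix form of the Weierstrass formulae
is noted in [3] and underlies the quaternionic approach [8]. The closest
work on the dynamics is [7], where equations (\ref{ds}), (\ref{con}) below
and the quotients $B$, $C$ are derived from two pseudo-differential
operators. The view of the DS potentials as an eigenfunction and an adjoint
eigenfunction of the KP hierarchy appears earlier, for instance in [9]. Our
contribution is to show that these equations hold for \emph{every}
compatible evolution and can be solved directly, and to deduce from them the
dual flow, the real forms and the conservation law.

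The plan is the following. Section 2 derives the five representations.
Section 3 finds all compatible evolutions, and Section 4 completes the proof
of the theorem. Section 5, on tori, and the Appendix are supplements which
that proof does not use.

\section{Generalized Weierstrass representations in 4D spaces}

All functions are smooth, and $(x,y)$ ranges over a disc or the whole plane.
We put $\xi=x+iy$, $\eta=x-iy$ for space-like surfaces (DSII) and
$\xi=x+y$, $\eta=x-y$ for time-like ones (DSI). Consider the Dirac system
and its dual,
\begin{align}
\psi_\xi&=p\varphi\,, & \varphi_\eta&=q\psi\,, \label{dir}\\
\tps_\xi&=q\tph\,, & \tph_\eta&=p\tps\,. \label{dual}
\end{align}
Take two solutions of each. We write $\psi=(\psi_1,\psi_2)$ and
$\varphi=(\varphi_1,\varphi_2)$ as the rows of a $2\times2$ matrix $\Phi$,
and $\tps$, $\tph$ as the columns of a matrix $\tP$. Since
$(\tps\psi)_\xi=p\tps\varphi+q\tph\psi=(\tph\varphi)_\eta$, there is a
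matrix function $X$ with
\begin{equation}\label{wei}
dX=\tps\psi\,d\eta+\tph\varphi\,d\xi
=\tP\begin{pmatrix}d\eta&0\\0&d\xi\end{pmatrix}\Phi\,,\qquad
X_{\xi\eta}=\tP\begin{pmatrix}0&p\\q&0\end{pmatrix}\Phi\,.
\end{equation}
The representations of [3] correspond to the following reality conditions.
In each case $X$ takes values in a real four-dimensional space of matrices
whose metric is $\kappa\det$, with $\kappa=1$ in (a) and $\kappa=-1$
otherwise.

\medskip\noindent
(a) \emph{Space-like surfaces in $\R^4$ $(\e=-1)$ and $\R^{2,2}$ $(\e=1)$.}
Here $q=\e\bar p$, and $\Phi$, $\tP$ lie in the real algebra of matrices
$\left(\begin{smallmatrix}a&\e\bar b\\ b&\bar a\end{smallmatrix}\right)$.
This is consistent, because
$(\psi,\varphi)\mapsto(\e\bar\varphi,\bar\psi)$ preserves both (\ref{dir})
and (\ref{dual}). The matrix $\operatorname{diag}(d\eta,d\xi)$ lies in the
same algebra, and so does $dX$. The coordinates are $X_{11}=X^1+iX^2$ and
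$X_{21}=X^3+iX^4$ for $\e=-1$, or $X_{21}=X^4+iX^3$ for $\e=1$. The pair
called $(\psi_2,\varphi_2)$ in [3] is our $(\tps_1,\e\tph_1)$.

\medskip\noindent
(b) \emph{Space-like surfaces in $\R^{3,1}$.} Here $p$, $q$ are real and
$(\tps,\tph)=(\varphi^\dagger,\psi^\dagger)$, which solves (\ref{dual}).
Then $dX$ is Hermitian, and we put
\[
X=\begin{pmatrix}X^4+X^3&X^1-iX^2\\X^1+iX^2&X^4-X^3\end{pmatrix}.
\]

\noindent
(c) \emph{Time-like surfaces in $\R^{3,1}$.} Here $q=\bar p$ and
$(\tps,\tph)=(\psi^\dagger,\varphi^\dagger)$, which solves (\ref{dual}).
Again $dX$ is Hermitian, with coordinates as in (b).

\medskip\noindent
(d) \emph{Time-like surfaces in $\R^{2,2}$.} Here $p$, $q$, $\Phi$, $\tP$
are real, and
\[
X=\begin{pmatrix}X^4+X^2&X^1+X^3\\X^1-X^3&X^4-X^2\end{pmatrix}.
\]

The entries of (\ref{wei}) are then the formulae (3.15), (4.1), (4.7), (5.1)
and (5.10) of [3]. Put $\lambda=\kappa\det\tP\det\Phi$. This function is
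real. It equals
\[
(|\psi_1|^2-\e|\varphi_1|^2)(|\tps_1|^2-\e|\tph_1|^2)\,,\quad
|\det\Phi|^2,\quad -|\det\Phi|^2,\quad -\det\tP\det\Phi
\]
in the cases (a)--(d) respectively. Taking determinants in (\ref{wei}), we
get
\[
ds^2=\lambda\,d\xi\,d\eta\,,\qquad
\langle X_{\xi\eta},X_{\xi\eta}\rangle=-\lambda\,pq\,.
\]
For a metric of this form $dS=|\lambda|\,dx\,dy$, the mean curvature vector
is $\vec H=2X_{\xi\eta}/\lambda$, and the Gaussian curvature is given by the
usual formula in isothermal coordinates. This proves

\begin{theorem}\label{rep}
In each of the cases (a)--(d), if $\lambda\ne0$, then (\ref{wei}) defines an
immersion with
\begin{equation}\label{geo}
ds^2=\lambda\,d\xi\,d\eta\,,\qquad
K=-\frac2\lambda(\log|\lambda|)_{\xi\eta}\,,\qquad
\vec H^2=-\frac{4pq}\lambda\,,
\end{equation}
and therefore
\begin{equation}\label{wil}
\vec H^2\,dS=-4\sgn(\lambda)\,pq\,dx\,dy\,.
\end{equation}
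\end{theorem}

These are Theorems 3.1, 4.1, 4.2, 5.1 and 5.2 of [3]. (The value of $K$
printed in Theorems 4.2 and 5.1 there lacks a factor 2.)

\section{Evolutions compatible with the Dirac system}

As in [3], an equation of the DS hierarchy is the condition that (\ref{dir})
be compatible with
\begin{equation}\label{evo}
\psi_t=A\psi+B\varphi\,,\qquad \varphi_t=C\psi+D\varphi\,,
\end{equation}
where $A,B,C,D$ are differential operators. Using (\ref{dir}) to eliminate
$\psi_\xi$ and $\varphi_\eta$, we may assume that $A$, $C$ contain only
$\partial_\eta$ and that $B$, $D$ contain only $\partial_\xi$. Compatibility
means that $(\psi_t)_\xi-(p\varphi)_t$ and $(\varphi_t)_\eta-(q\psi)_t$
vanish identically in the free derivatives $\partial_\eta^k\psi$,
$\partial_\xi^k\varphi$ left after this elimination. The $n$-th flow has
\begin{equation}\label{lead}
A=\alpha\partial_\eta^n+\dots\,,\qquad D=\delta\partial_\xi^n+\dots
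\end{equation}
with constants $\alpha$, $\delta$.

For $P=\sum a_k\partial^k$ let $P^*=\sum(-\partial)^k\circ a_k$ be the
formal adjoint, and let $P(f)$ be the result of applying $P$ to $f$. A
subscript $\xi$ or $\eta$ on an operator differentiates its coefficients.
Division of $P$ by $\partial$ on either side has a unique quotient and
remainder. The remainder is $P(1)$ on the right and, by taking adjoints,
$P^*(1)$ on the left. So $A$, $D$ determine operators $B_0,C_0,E,F$ by
\begin{equation}\label{div}
\begin{aligned}
qA&=\partial_\eta\circ C_0+A^*(q)\,, &\qquad
A\circ p&=E\circ\partial_\eta+A(p)\,,\\
pD&=\partial_\xi\circ B_0+D^*(p)\,, &
D\circ q&=F\circ\partial_\xi+D(q)\,.
\end{aligned}
\end{equation}

\begin{lemma}\label{comp}
The systems (\ref{dir}) and (\ref{evo}) are compatible if and only if
$B=B_0$, $C=C_0$ and
\begin{align}
p_t&=A(p)-D^*(p)\,, & q_t&=D(q)-A^*(q)\,, \label{ds}\\
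A_\xi&=pC-E\circ q\,, & D_\eta&=qB-F\circ p\,. \label{con}
\end{align}
\end{lemma}

\pf By (\ref{dir}) and (\ref{div}),
$A\psi_\xi=A(p\varphi)=E(q\psi)+A(p)\varphi$. Hence
\[
(\psi_t)_\xi-(p\varphi)_t=\big[A_\xi+E\circ q-pC\big]\psi
+\big[\partial_\xi\circ B-pD+A(p)-p_t\big]\varphi\,.
\]
The first bracket is an operator in $\partial_\eta$ and the second is an
operator in $\partial_\xi$, so each must vanish. By uniqueness of division,
the second vanishes exactly when $B=B_0$ and $A(p)-p_t=D^*(p)$. The other
conditions follow from the symmetry
$(\xi,\psi,p,A,B)\leftrightarrow(\eta,\varphi,q,D,C)$. \eop

From now on $B=B_0$ and $C=C_0$, so that an evolution is determined by the
pair $(A,D)$. We call this pair \emph{admissible} for $(p,q)$ if (\ref{con})
holds. This condition is linear in $(A,D)$.

\begin{lemma}\label{exist}
For all $p,q,n,\alpha,\delta$ there is an admissible pair of the form
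(\ref{lead}).
\end{lemma}

\pf Let $A=\sum_{k\le n}a_k\partial_\eta^k$. The term $a_j\partial_\eta^j$
contributes to $C$ and $E$ operators of order less than $j$. So (\ref{con})
says that $(a_n)_\xi=0$ and expresses $(a_k)_\xi$ through $p$, $q$ and
$a_{k+1},\dots,a_n$. Put $a_n=\alpha$ and find $a_{n-1},\dots,a_0$ in turn.
This is possible because $\partial_\xi$ is surjective on smooth functions:
by integration for real $\xi$, and by the solvability of the inhomogeneous
Cauchy-Riemann equation on any plane domain [10, Theorem 1.4.4] for complex
$\xi$. The operator $D$ is found in the same way. \eop

\begin{lemma}\label{adj}
If $(A,D)$ is admissible for $(p,q)$, then
$(\widetilde A,\widetilde D)=(-A^*,-D^*)$ is admissible for $(q,p)$ and
gives the same equations (\ref{ds}).
\end{lemma}

\pf The adjoints of the first line of (\ref{div}) are
\[
\widetilde A\circ q=C^*\circ\partial_\eta+\widetilde A(q)\,,\qquad
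p\widetilde A=\partial_\eta\circ E^*+\widetilde A^*(p)\,.
\]
So the quotients for $\widetilde A$ are $\widetilde C=E^*$ and
$\widetilde E=C^*$. The required equation
$\widetilde A_\xi=q\widetilde C-\widetilde E\circ p$ is thus minus the
adjoint of $A_\xi=pC-E\circ q$. The same holds for $D$. Finally, the
substitution $(p,q,A,D)\to(q,p,-A^*,-D^*)$ interchanges the two equations
(\ref{ds}). \eop

The evolution of $(\tps,\tph)$ determined by $(\widetilde A,\widetilde D)$
is therefore compatible with (\ref{dual}). We call it the \emph{dual}
evolution. Its leading terms are those of (\ref{lead}) multiplied by
$(-1)^{n-1}$, as prescribed in [3] for the second linear problem.

\section{Integrable deformations}

By the \emph{DS flow} of an admissible pair we mean the equations (\ref{ds})
for $p$, $q$, together with (\ref{evo}) for $\Phi$ and the dual evolution
for $\tP$. It remains to impose the reality conditions and to differentiate
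$W$.

Define $\bar P$ by $\bar P(f)=\overline{P(\bar f)}$. For complex $\xi$ this
operation interchanges $\partial_\xi$ and $\partial_\eta$. Consider the
following antilinear maps.
\[
\begin{array}{c|c|c|c}
 & J(\psi,\varphi) & (p',q') & (A',D')\\ \hline
\rule{0pt}{2.6ex}
\text{(a)} & (\e\bar\varphi,\bar\psi) & (\e\bar q,\e\bar p) & (\bar D,\bar A)\\
\text{(b)} & (\bar\varphi,\bar\psi) & (\bar p,\bar q) & (-\bar D^*,-\bar A^*)\\
\text{(c)} & (\bar\psi,\bar\varphi) & (\bar q,\bar p) & (-\bar A^*,-\bar D^*)\\
\text{(d)} & (\bar\psi,\bar\varphi) & (\bar p,\bar q) & (\bar A,\bar D)
\end{array}
\]
In each row the prime is an involution, and the reality condition on the
potentials is $(p',q')=(p,q)$.

The map $J$ turns (\ref{dir}) into the system with potentials $(p',q')$ in
(a), (d), and into the dual of that system in (b), (c). Being a constant
change of unknowns, it turns compatible evolutions into compatible
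evolutions. The new diagonal operators are $(\bar D,\bar A)$ in (a), (b) and
$(\bar A,\bar D)$ in (c), (d). Applying Lemma \ref{adj} in the cases (b) and
(c), we conclude that $(A',D')$ is admissible for $(p',q')$ and gives the
velocities $(p_t,q_t)'$.

Now suppose that $(p',q')=(p,q)$, and call an admissible pair \emph{real} if
$(A',D')=(A,D)$. For a real pair, $(p_t,q_t)'=(p_t,q_t)$. Moreover, since an
evolution is determined by its pair, $J$ carries (\ref{evo}) to the dual
evolution in (b), (c). In (a), (d) it carries (\ref{evo}) to itself, and
likewise for the dual evolution. Thus the flow of a real pair is tangent to
all the reality conditions of Section 2: the velocities
$p_t,q_t,\Phi_t,\tP_t$ satisfy them too.

Real pairs are obtained by averaging. If $(A,D)$ is admissible, then by
linearity
\[
\tfrac12\,(A+A',\,D+D')
\]
is admissible and real. Averaging keeps the leading terms (\ref{lead})
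exactly when
\begin{equation}\label{ab}
\text{(a) }\delta=\bar\alpha\,,\quad
\text{(b) }\delta=(-1)^{n-1}\bar\alpha\,,\quad
\text{(c) }\alpha,\delta\in i^{n-1}\R\,,\quad
\text{(d) }\alpha,\delta\in\R\,.
\end{equation}
These conditions include the normalizations of [3]: $(\alpha,\delta)=(1,1)$
for odd $n$, and for even $n$ the multiples $\pm(i,-i)$ in (a), (c) or real
multiples of $(1,-1)$ in (b), (d).

We turn to the Willmore functional. Apply the first operator identity in
the left column of (\ref{div}) to $p$, and the second to $q$. Together with
(\ref{ds}) this gives
\begin{equation}\label{law}
\begin{aligned}
(pq)_t&=\big[qA(p)-pA^*(q)\big]+\big[pD(q)-qD^*(p)\big]\\
&=\partial_\eta\,C(p)+\partial_\xi\,B(q)\,.
\end{aligned}
\end{equation}
By the divergence theorem, $\int pq\,dx\,dy$ is constant whenever no flux
crosses the boundary. This is so in both of the usual settings.
\begin{itemize}
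\item \emph{Periodic.} The potentials and the coefficients of $A$, $D$ are
doubly periodic, and the integral is taken over a period cell.
\item \emph{Decaying.} The product $pq$ is integrable over the plane, and
$C(p)$, $B(q)$ are $o(1/r)$ as $r=\sqrt{x^2+y^2}\to\infty$, locally
uniformly in $t$. As these fluxes are bilinear in $p$ and $q$, the estimate
holds if $p$, $q$ and their derivatives are $o(r^{-1/2})$ while the
coefficients of $A$, $D$ and their derivatives are bounded.
\end{itemize}
In a family of immersions $\lambda$ does not vanish, so its sign is
constant. Combining Lemmas \ref{comp}--\ref{adj}, the averaging,
Theorem \ref{rep} and (\ref{law}), we have proved the theorem of
Konopelchenko and Landolfi in the following precise form.

\begin{theorem}\label{main}
Consider space-like surfaces in $\R^4$, $\R^{2,2}$, $\R^{3,1}$ with the DSII
hierarchy, or time-like surfaces in $\R^{3,1}$, $\R^{2,2}$ with the DSI
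hierarchy.

(i) For every $n\ge1$ and all $\alpha$, $\delta$ satisfying (\ref{ab}) there
is a DS flow with leading terms (\ref{lead}) which is compatible with both
linear problems and tangent to the reality conditions. Every solution of
these equations which obeys the reality conditions and has $\lambda\neq0$
defines, by (\ref{wei}), a deformation of the surface through immersions
with the geometry (\ref{geo}).

(ii) Whenever the potentials of a family of immersions (\ref{wei}) satisfy
an equation of the DS hierarchy,
\[
\partial_t\big(\vec H^2\,dS\big)=
-4\sgn(\lambda)\,\big[\partial_\eta\,C(p)+\partial_\xi\,B(q)\big]\,dx\,dy\,.
\]
In particular, $W_t=0$ in the periodic and in the decaying setting.
\end{theorem}

Part (ii) holds for every admissible pair, real or not. Hence it does not
depend on how the constants of integration in the non-local terms are
chosen, or on which description of the hierarchy is used. As in [3], a
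deformation is called integrable because its potentials obey the DS
equations. The solvability of the Cauchy problem for these equations is a
separate question and is not part of the theorem.

\section{Explicit deformation of the coordinates. Tori}

For $P=\sum a_k\partial^k$ the Lagrange identity reads
\begin{equation}\label{lag}
\partial\{g,f\}_P=gP(f)-P^*(g)f\,,\qquad
\{g,f\}_P=\sum_{i,j\ge0}(-\partial)^i(a_{i+j+1}\,g)\,\partial^jf\,.
\end{equation}
By uniqueness of division, $C(f)=\{q,f\}_A$ and
$\widetilde C(g)=\{g,p\}_A$. The same bracket gives the velocity of the
surface. For the second flow in $\R^4$, formulae of this kind appear in [3]
and [11]. They are analogous to the time derivative of the squared
eigenfunction potential in KP theory [12].

\begin{theorem}\label{vel}
Along any DS flow, up to a translation depending on $t$,
\begin{equation}\label{xt}
X_t=\{\tps,\psi\}_A+\{\tph,\varphi\}_D\,.
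\end{equation}
\end{theorem}

\pf We work with one matrix entry. By (\ref{lag}),
$\partial_\xi\{\tph,\varphi\}_D=\tph D\varphi+\varphi\widetilde D\tph$.
We shall show that
\begin{equation}\label{cross}
\partial_\xi\{\tps,\psi\}_A=\tph\,C\psi+\varphi\,\widetilde C\tps\,.
\end{equation}
The sum of these two expressions is $(\tph\varphi)_t=(X_t)_\xi$. So the two
sides of (\ref{xt}) have the same $\xi$-derivative and, by symmetry, the
same $\eta$-derivative.

The difference of the two sides of (\ref{cross}) is
\[
Z=\{\tps,\psi\}_{A_\xi}
+\big(\{q\tph,\psi\}_A-\tph\{q,\psi\}_A\big)
+\big(\{\tps,p\varphi\}_A-\{\tps,p\}_A\,\varphi\big)\,.
\]
The undifferentiated $\varphi$ and $\tph$ cancel here. Substituting
$\varphi_\eta=q\psi$ and $\tph_\eta=p\tps$, we therefore get
$Z=\sum c_{ij}\,\partial_\eta^i\tps\,\partial_\eta^j\psi$, where the $c_{ij}$
depend only on $A$, $p$, $q$. By (\ref{lag}),
\begin{align*}
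Z_\eta={}&\tps\,\big[A_\xi\psi+A(p\varphi)-A(p)\varphi-pC\psi\big]\\
&+\psi\,\big[\widetilde A_\xi\tps+\widetilde A(q\tph)-\widetilde A(q)\tph
-q\widetilde C\tps\big]\,.
\end{align*}
The first bracket is $(A_\xi+E\circ q-pC)\psi=0$, and the second vanishes by
Lemma \ref{adj}. This computation uses only $\varphi_\eta=q\psi$ and
$\tph_\eta=p\tps$, which can be solved for arbitrary $\psi$ and $\tps$. So
$Z_\eta=0$ for all $\psi$, $\tps$. If $j$ were the largest index with some
$c_{ij}\ne0$, then $Z_\eta$ would contain $\partial_\eta^{j+1}\psi$ with the
non-zero coefficient $\sum_ic_{ij}\partial_\eta^i\tps$. Hence $Z=0$. \eop

\begin{corollary}
In the periodic setting, suppose that each period multiplies $\Phi$ and
$\tP$ by mutually inverse constants. Then the translational periods of $X$
do not depend on $t$. In particular, flows of every order deform tori into
tori with the same conformal class and the same Willmore functional.
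\end{corollary}

Indeed, the right-hand side of (\ref{xt}) is then doubly periodic, and the
lattice does not change. For $n=2,3$ in $\R^4$ this result is due to
Taimanov [4].

\appendix
\section*{Appendix. DS hierarchy.}
\setcounter{section}{1}
\setcounter{equation}{0}

We first recover the familiar flows. For $A=\partial_\eta^2+w_1$ the
quotients are $C=q\partial_\eta-q_\eta$ and $E=p\partial_\eta+2p_\eta$, and
(\ref{con}) becomes $w_{1\xi}=-2(pq)_\eta$. With $D=-\partial_\xi^2-w_2$,
where $w_{2\eta}=-2(pq)_\xi$, equations (\ref{ds}) are the DS system
\[
p_t=p_{\xi\xi}+p_{\eta\eta}+(w_1+w_2)p\,,\qquad
q_t=-q_{\xi\xi}-q_{\eta\eta}-(w_1+w_2)q\,.
\]
For $A=\partial_\eta^3+a\partial_\eta+b$ one finds
\[
C=q\partial_\eta^2-q_\eta\partial_\eta+q_{\eta\eta}+aq\,,\qquad
a_\xi=-3(pq)_\eta\,,\qquad b_\xi=-3(qp_\eta)_\eta\,.
\]
Up to notation this agrees with [4]. Some signs differ from those printed in
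(A.8) of [3].

Next we check that for DSII and doubly periodic $p$, $q$, the pair in Lemma
\ref{exist} can be chosen periodic for every $n$. Only here do we use
pseudo-differential operators, by the standard dressing method (compare [6]
and [7]). Write $\partial=\partial_\eta$ and $R=p\,\partial^{-1}\circ q$, and
let the subscript $+$ denote the differential part. By (\ref{div}), the
first equation (\ref{con}) is $A_\xi=[R,A]_+$. We seek
$S=1+\sum_{k\ge1}s_k\partial^{-k}$ with periodic $s_k$, and
$c=\sum_{k\ge1}c_k\partial^{-k}$ with constant $c_k$, such that
\[
S_\xi=RS-Sc\,.
\]
The coefficient of $\partial^{-k}$ gives $(s_k)_\xi=f_k-c_k$, where $f_k$ is
a periodic function known from the previous steps. Take $c_k$ to be the mean
of $f_k$. Then Fourier series give a periodic $s_k$, since $\partial_\xi$ is
elliptic.

As $c$ commutes with $\partial$, the operator $P=\alpha S\partial^nS^{-1}$
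satisfies $P_\xi=[R,P]$. Therefore $A=P_+$ satisfies
$A_\xi=[R,P]_+=[R,A]_+$. The operator $D$ is constructed symmetrically, and
the averaging of Section 4 preserves periodicity.

\section*{References}

\begin{enumerate}
\item B.G. Konopelchenko, \textit{Induced surfaces and their integrable
dynamics}, Stud. Appl. Math. 96:9-51, (1996).

\item B.G. Konopelchenko, \textit{Weierstrass representations for surfaces
in 4D spaces and their integrable deformations via DS hierarchy}, Ann.
Global Anal. Geom. 18:61-74, (2000).

\item B.G. Konopelchenko and G. Landolfi, \textit{Induced surfaces and their
integrable dynamics. II. Generalized Weierstrass representations in 4D
spaces and deformations via DS hierarchy}, Stud. Appl. Math. 104:129-169,
(2000); math/9810138. Numbers of formulae and theorems refer to the arXiv
version.

\item I.A. Taimanov, \textit{Surfaces in the four-space and the
Davey-Stewartson equations}, J. Geom. Phys. 56:1235-1256, (2006).

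\item F. Burstall, F. Pedit and U. Pinkall, \textit{Schwarzian derivatives
and flows of surfaces}, math/0111169, (2001).

\item I. McIntosh, \textit{The quaternionic KP hierarchy and conformally
immersed 2-tori in the 4-sphere}, Tohoku Math. J. 63:183-215, (2011).

\item G. Yi and X. Liao, \textit{On the Davey-Stewartson hierarchy:
construction by two scalar pseudo-differential operators and compatibility
for infinite many flows}, arXiv:2101.07062, (2021).

\item F. Pedit and U. Pinkall, \textit{Quaternionic analysis on Riemann
surfaces and differential geometry}, Doc. Math., Extra Vol. ICM II:389-400,
(1998).

\item H. Aratyn, E. Nissimov and S. Pacheva, \textit{Multi-component matrix
KP hierarchies as symmetry-enhanced scalar KP hierarchies and their
Darboux-B\"acklund solutions}, solv-int/9904024, (1999).

\item L. H\"ormander, \textit{An introduction to complex analysis in several
variables}, 3rd ed., North-Holland, Amsterdam, 1990.

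\item I.A. Taimanov, \textit{Surfaces via spinors and soliton equations},
Proc. Int. Cong. Math. 2022, Vol. 4, pp. 2638-2654; arXiv:2207.07856.

\item W. Oevel, \textit{Darboux theorems and Wronskian formulas for
integrable systems I. Constrained KP flows}, Physica A 195:533-576, (1993).
\end{enumerate}

\end{document}
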